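\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{UNIVERSAL CLOSED FORMS FOR MAP GENERATING FUNCTIONS FROM EULER'S RELATION FOR HOMOGENEOUS FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
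\maketitle

\begin{abstract}
A map is a graph that cuts a closed oriented surface into discs. A theorem of Ercolani and Waters expresses the generating function for maps of any fixed genus through two planar series and their derivatives, by a formula that does not depend on the vertex valences. We give a short algebraic proof of all four parts of this theorem, including its denominator bound and its formulas in genus zero and one. Two details of normalization in the printed statement have to be amended, and we show that the amendments are forced. The main observation is that the generating function is homogeneous, so that Euler's relation recovers it from its third derivatives, and that the symmetry of these derivatives removes the valence parameters from the result. The proof uses no loop equations, Frobenius manifolds or asymptotic analysis, and no antiderivative has to be found.
\end{abstract}

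{\bf keywords:} map enumeration, random matrices, orthogonal polynomials, string equations, dilaton equation

\tableofcontents

\section{Introduction}

The subject of this paper is the structure theorem of Ercolani and Waters \cite[Theorem 2]{EW} for the generating functions of maps. Our contribution is a new and elementary proof. It starts from the Wick expansion and from textbook facts about orthogonal polynomials, and everything else is derived here.

Section \ref{motivation} introduces the generating functions and describes the difficulty. Section \ref{key} explains how we avoid it. The theorem is stated in Section \ref{statement}, where we also compare the proof with earlier ones.

\subsection{Motivation} \label{motivation}

A {\it labelled map} of genus $g$ is a graph, with at least one edge, embedded in a closed connected oriented surface of genus $g$ so that every face is a disc. The vertices of each valence are numbered and one half-edge is marked at each vertex. Maps are counted up to orientation-preserving homeomorphisms respecting these labels. If $n_j(\gamma)$ is the number of vertices of valence $j$ in $\gamma$, set
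$$
E_g=\sum_{\gamma\ \text{of genus}\ g} x^{|\mathrm{Faces}(\gamma)|}\prod_{j\ge1}\frac{(-t_j)^{n_j(\gamma)}}{n_j(\gamma)!}.
$$
We keep all valences at once and work in the ring $\cR=\Q[x,x^{-1}][[t_1,t_2,\dots]]$. The associated {\it potential} is
$$
V(\lambda)=\tfrac12\lambda^2+\sum_{j\ge1}t_j\lambda^j=\sum_{j\ge1}T_j\lambda^j .
$$
This defines $T_j$ for $j\ge1$. We also put $T_0=x$, and $\p_j=\p/\p T_j$ for $j\ge0$. Any sum $\sum_j T_ju_j$ with $u_j\in\cR$ makes sense, because only finitely many $j$ contribute to a given monomial in $t$.

The two planar series $h_0=O(t)$ and $f_0=x+O(t)$ form the unique solution in $\cR$, obtained by iteration, of the {\it leading order string equations}
\begin{equation} \label{string0}
[\eta^0]\,V_\lambda(\eta+h_0+f_0\eta^{-1})=0,\qquad [\eta^{-1}]\,V_\lambda(\eta+h_0+f_0\eta^{-1})=x .
\end{equation}
Here $V_\lambda=dV/d\lambda$, and square brackets extract a coefficient. A prime will always mean $\p_x$. We call the derivatives $h_0^{(k)},f_0^{(k)}$, $k\ge0$, the {\it jets}.

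The aim is to write $E_g$ in terms of the jets. The method of orthogonal polynomials \cite{BIZ80} naturally produces $\p_x^2E_g$ instead. One must then explain why this function can be integrated twice without creating logarithms or constants that depend on $V$. In \cite{W15} this was done for $g=1,2$ and left open in general.

\subsection{Key Ingredients} \label{key}

\subsubsection{Unwinding by Differentiation}

Let $y^2=(\lambda-h_0)^2-4f_0$. We will meet expressions $p(\lambda)/y^{2m+1}$ with $p$ a polynomial. Differentiating in $x$ raises $m$ by one and multiplies $p$, modulo $y^2$, by a factor that is a unit once
$$
D=(f_0')^2-f_0(h_0')^2
$$
is inverted. This has two consequences. First, the string equations can be solved to every order in terms of the jets. Second, finitely many jets can be varied arbitrarily by varying finitely many $t_j$.

\subsubsection{Euler's Relation at Third Order}

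For $g>1$, and after its Gaussian term is included, the generating function is a homogeneous function $F_g$ of degree $d=2-2g$ in $T_0,T_1,\dots$. Therefore
$$
d(d-1)(d-2)\,F_g=\sum_{i,j,k}T_iT_jT_k\,\p_i\p_j\p_kF_g .
$$
By the first consequence above, the whole Hessian of $F_g$ depends on one finite set of jets. By the second, there is a finite combination $\sum c_k\p_k$, with coefficients that are functions of the jets, which acts on this set as $\sum T_k\p_k$ does. So $T_k$ may be replaced by $c_k$ in the sum. Third derivatives are symmetric, so $T_i$ and $T_j$ may be replaced as well, and then only jets remain.

\section{Statement of Results} \label{statement}

At $t=0$ we have $f_0=x$ and $D=1$, so both are units of $\cR$.

\begin{defn}
Let $\cP\subset\cR$ be the $\Q$-algebra generated by the jets, and let $\cA=\cP[f_0^{-1},D^{-1}]$. Elements of $\cA$ are called {\rm universal}.
\end{defn}

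An identity in $\cR$ specializes to every choice of valences. A universal series is thus given by a single rational function of the jets, the same for all potentials.

\begin{defn}
The jets $h_0^{(k)}$ and $f_0^{(k)}$ have {\rm polynomial weight} $\frac12$ and $1$ respectively, and both have {\rm differential weight} $k$. Weights add under multiplication; in particular, both weights of $D$ equal $2$. A series has {\rm external weight} $x^s$ if it is $x^s$ times a series in the variables $t_jx^{j/2-1}$.
\end{defn}

With $B_{2g}$ the Bernoulli numbers, we use two standard modifications of $E_g$:
\begin{equation} \label{Fdef}
F_g=E_g+\frac{B_{2g}}{2g(2g-2)}\,x^{2-2g},\qquad
\widehat E_g=\sum_{\ell=0}^{g}\frac{2}{(2\ell+2)!}\,\p_x^{2\ell}E_{g-\ell}\qquad(g>1).
\end{equation}
The first includes the free energy of the Gaussian ensemble. The second is the combination for which the recursion of \cite{EW} is written. We also put $F_1=E_1-\frac1{12}\log x$.

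\begin{theorem} \label{main}
\begin{enumerate}[label=\alph*)]
\item Each $E_g$ has external weight $x^{2-2g}$. For $g>1$, both $F_g$ and $\widehat E_g$ are universal, of polynomial weight $0$ and differential weight $2g-2$. In genus one,
\begin{equation} \label{Eone}
E_1=\frac1{24}\log\frac{x^2D}{f_0^2}.
\end{equation}
\item For $g>1$ there are polynomials $\widehat P_g$ and $P_g$ in the jets, independent of the valences, such that
$$
\p_x^2\widehat E_g=\frac{\widehat P_g}{f_0^{\,g}D^{8g-3}},\qquad
\p_x^2F_g=\frac{P_g}{f_0^{\,2g}D^{8g-3}} .
$$
By (a), both fractions are exact second derivatives of universal functions.
\item Let $g>1$ and set $t_j=0$ for $j>J$. Then $E_g$ is a rational function of $h_0$ and $f_0$ with coefficients in $\Q[t_1,\dots,t_J]$. It is thus a rational function on the variety defined by \eqref{string0}, and it involves neither $x$-derivatives nor $\sqrt{f_0}$.
\item In genus zero, $\p_x^2E_0=\log(f_0/x)$. If only the valence $j$ is present, then
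\begin{equation} \label{Ezero}
E_0=\frac{x^2}2\log\frac{f_0}x+\frac{3(j-2)}{4j}x^2-\frac{(j-2)(j+1)}{j(j+2)}\,x\Big(f_0+\frac{h_0^2}2\Big)+\frac{(j-2)^2}{2j(j+2)}\Big(\frac{f_0^2}2+h_0^2f_0\Big),
\end{equation}
with $h_0=0$ when $j$ is even.
\end{enumerate}
\end{theorem}

Part (d) is proved in Section \ref{secE0}, parts (a) and (b) in Sections \ref{secUniv}--\ref{secDen}, and part (c) in Section \ref{secRat}.

\begin{rem} \label{amend}
In \cite{EW}, parts (a) and (b) are printed for $E_g$ itself, with denominator $f_0^{\,g}D^{8g-3}$. That wording is exactly right for $\widehat E_g$. For $E_g$ it needs the two changes made above: the Gaussian term in \eqref{Fdef}, and the exponent $2g$ on $f_0$. Appendix \ref{app} shows that the statement is false without either one. The Gaussian term is present in other formulations, such as \cite{Y22, GXYZ}.
\end{rem}

\subsection{Other Approaches to the Closed Forms}

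We know of three earlier routes to results of this kind.

Ercolani and Waters \cite{EW}, building on \cite{W15}, expand the string equations over Motzkin paths and reduce the terms with Bessel function identities. They find $E_1$ by computing the entire second order correction. For the rationality of the antiderivatives they turn to the loop equations.

The second route uses loop equations throughout \cite{ACKM}, \cite[Chapter 3]{EBook}. One solves the planar equation, runs a recursion for the correlators in higher genus, and recovers $F_g$ from these as a function of certain moments of the potential. A further calculation converts the moments into jets; see \cite{W14} and \cite[Appendix C]{BGM}.

The third route is Dubrovin's identification of $F_g$ with the free energy of the Frobenius manifold of $\mathbb P^1$ \cite{Du09}. Yang's proof \cite{Y22} rests on the Dubrovin--Zhang theory \cite{DZ}; a recent account is in \cite[Section 2]{GXYZ}. The last two routes also give information that is not part of Theorem \ref{main}, such as the bound $3g-2$ on the order of the jets, and we do not pursue it.

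The proof below needs only a $2\times2$ linear recursion and Euler's relation, and in genus one it computes a single leading coefficient. Its tools have precedents. Resolvent identities were combined with the string equations by \'Alvarez, Mart\'inez Alonso and Medina \cite{MM07, AMM11, AMM14}. The expression of second derivatives through recurrence coefficients is the tau-structure of the Toda lattice \cite{DY17}. Lemma \ref{residue} is a form of the unwinding identity of \cite{EW}, and Proposition \ref{fine} is, up to a half step shift, the structure theorem for recurrence coefficients in \cite{W15, EW}. The invertibility of the passage from the $t_j$ to the jets is used in \cite{Y24}. Euler's relation, known here as the dilaton equation, is applied once in \cite{EBook} to pass from correlators to $F_g$, and applying it twice gives Dubrovin's genus zero formula \cite{Du09}. The step that is new, to our knowledge, is its use at third order in Proposition \ref{euler}.

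\subsection{Outline}

Section \ref{background} derives the identities we need from the matrix integral. Section \ref{unwinding} establishes the two consequences of unwinding. Section \ref{finestruc} solves the string equations, and Section \ref{closed} proves Theorem \ref{main}.

\section{Background} \label{background}

\subsection{The Partition Function and its Homogeneities}

Fix $\e>0$, and let $M$ be a random $n\times n$ Hermitian matrix with density proportional to $\exp(-\Tr M^2/2\e)$. Define $Z_n=\mathbb E\exp(-\e^{-1}\sum_jt_j\Tr M^j)$ by expanding in $t$ and integrating term by term. No convergence question arises, even for odd valences. The Wick expansion \cite{BIZ80, EM03} states that
\begin{equation} \label{wick}
\e^2\log Z_n=E\big|_{x=n\e},\qquad\text{where}\quad E=\sum_{g\ge0}\e^{2g}E_g .
\end{equation}
The coefficient in $E$ of each monomial in $t$ is a polynomial in $x$ and $\e$. Introduce the derivations
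$$
X=\sum_{j\ge0}T_j\p_j,\qquad K=-\frac12\sum_{j\ge1}jT_j\p_j ,
$$
which satisfy
\begin{equation} \label{comm}
X\p_j=\p_j(X-1),\qquad K\p_j=\p_j(K+j/2)\qquad(j\ge0).
\end{equation}

\begin{lem} \label{homog}
$E_g$ has external weight $x^{2-2g}$, and
$$
KE_g=\tfrac12\delta_{g,0}\,x^2,\qquad XE_g=(2-2g)E_g-\tfrac12\delta_{g,0}\,x^2 .
$$
\end{lem}

\begin{proof}
A map of genus $g$ satisfies $|\mathrm{Faces}|+\sum_j(1-j/2)n_j=2-2g$. This gives the external weight, and also $(X+K)E_g=(2-2g)E_g$. The divergence of the vector field $M\,e^{-\Tr V(M)/\e}$ integrates to zero at each order in $t$. Hence $n^2Z_n+\sum_j jT_j\p_jZ_n=0$, and \eqref{wick} gives $KE=x^2/2$.
\end{proof}

\subsection{Orthogonal Polynomials}

Let $\mu(p)=\int_{\mathbb R}p(\lambda)e^{-V(\lambda)/\e}d\lambda$, again expanded in $t$. By the Weyl integration formula and Heine's formula \cite{Deift}, $Z_n$ is the Hankel determinant $\det(\mu(\lambda^{k+l}))_{0\le k,l<n}$ divided by its value at $t=0$. These determinants are invertible series, so the monic orthogonal polynomials $\pi_n$ of $\mu$ exist. Their recurrence
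$$
\lambda\pi_n=\pi_{n+1}+a_n\pi_n+b_n^2\pi_{n-1}=\sum_lL_{nl}\pi_l
$$
defines a tridiagonal matrix $L$. With $d_n=\mu(\pi_n^2)$ we have $\mu(p\,\pi_k\pi_l)=p(L)_{kl}\,d_l$ for every polynomial $p$. Each $d_n$ is a ratio of consecutive Hankel determinants, and $b_n^2=d_n/d_{n-1}$ takes the Hermite value $n\e$ at $t=0$. Thus
\begin{equation} \label{hirota}
b_n^2=n\e\,Z_{n+1}Z_{n-1}/Z_n^2 .
\end{equation}

Computing in the basis $\pi_k$ shows that $Z_n(t+\tau)/Z_n(t)$ is the leading $n\times n$ minor of $\exp(-\e^{-1}\sum_j\tau_jL^j)$. Expand its logarithm to second order in $\tau$, using $\log\det=\Tr\log$. For $i,j\ge1$ this gives
\begin{equation} \label{derivs}
\e\,\p_j\log Z_n=-\sum_{k<n}(L^j)_{kk},\qquad
\e^2\p_i\p_j\log Z_n=\sum_{k<n\le l}(L^i)_{kl}(L^j)_{lk}.
\end{equation}
Integration by parts gives $\mu(V_\lambda p)=\e\,\mu(p_\lambda)$. Taking $p=\pi_n^2$ and $p=\pi_n\pi_{n-1}$ yields the {\it string equations}
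\begin{equation} \label{string}
V_\lambda(L)_{nn}=0,\qquad V_\lambda(L)_{n,n-1}=n\e .
\end{equation}

Finally, the resolvent $R=\sum_{j\ge0}L^j\lambda^{-j-1}$ satisfies
\begin{equation} \label{resolv}
(\lambda-a_n)R_{nn}=1+R_{n+1,n}+R_{n,n-1},\qquad
R_{n,n-1}^2+R_{n,n-1}=b_n^2R_{nn}R_{n-1,n-1}.
\end{equation}
The first identity is the $(n,n)$ entry of $(\lambda-L)R=1$, combined with the symmetry $R_{kl}d_l=R_{lk}d_k$. The second is the $(n,n-1)$ entry of $[\chi,R]=R[\chi,L]R$, where $\chi$ projects onto the indices below $n$. Indeed, the only nonzero entries of $[\chi,L]$ are $1$ at $(n-1,n)$ and $-b_n^2$ at $(n,n-1)$.

\subsection{Passage to the Continuum}

Write $u^\pm=u(x\pm\e/2)$ and $\Delta u=(u^+-u^-)/\e$. Put
$$
\nabla=-\sum_{j\ge1}\lambda^{-j-1}\p_j,\qquad
\ip{\omega}=\sum_{j\ge1}jT_j\,[\lambda^{-j}]\,\omega\quad\text{for }\omega\in\cR[[\lambda^{-1}]].
$$
The functional $\ip{\omega}$ is the formal residue of $V_\lambda\,\omega$. It is $\cR$-linear and commutes with $\p_x$. Define
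\begin{equation} \label{hfGS}
h=-\Delta\p_1E,\qquad f=\p_1^2E,\qquad G=\lambda^{-1}+\Delta\nabla E,\qquad S=1-2\p_1\nabla E .
\end{equation}
These series are even in $\e$. We denote their coefficients at $\e^{2k}$ by $h_k,f_k,G_k,S_k$. (Our $h$ is shifted by half a step from that of \cite{EW}, which removes the odd orders.)

\begin{prop} \label{local}
For $i,j\ge1$, the series $\Delta\p_jE$ and $\p_i\p_jE$ are polynomials with integer coefficients in the translates $h(x+r\e/2)$ and $f(x+r\e/2)$, $r\in\mathbb Z$. Moreover,
\begin{gather}
\Delta^2E=\log(f/x), \label{chirota}\\
(\lambda-h)G=\tfrac12(S^++S^-),\qquad S^2-4fG^+G^-=1, \label{cresolv}\\
\ip{G}=0,\qquad\ip{S}=2x . \label{cstring}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{wick} and \eqref{derivs}, at $x=(n+\frac12)\e$ we have $-\Delta\p_jE=(L^j)_{nn}$, so that $h=a_n$ and $G=R_{nn}$. At $x=n\e$ we have $\p_1\p_jE=(L^j)_{n,n-1}$, so that $f=b_n^2$ and $S=1+2R_{n,n-1}$. Since $L$ is tridiagonal, for large $n$ both $(L^j)_{nn}$ and the second sum in \eqref{derivs} are fixed integer polynomials in finitely many $a_{n+r}$ and $b_{n+r}^2$. Together with \eqref{hirota}, \eqref{resolv} and \eqref{string}, this proves each assertion at infinitely many values of $x$, for every $\e>0$. Coefficient by coefficient in $t$ and $\lambda^{-1}$, the assertions are equalities of polynomials in $x$ and $\e$, so they hold identically.
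\end{proof}

At $\e=0$ all translates coincide. The polynomials above are then evaluated as though $L$ had constant diagonals, so $(L^j)_{kl}$ becomes $[\eta^{l-k}](\eta+h_0+f_0\eta^{-1})^j$. In particular \eqref{cstring} becomes \eqref{string0}, so our two definitions of $h_0,f_0$ agree. In the same way,
\begin{equation} \label{hess0}
\p_0\p_2E_0=-(h_0^2+2f_0),\qquad \p_2^2E_0=4h_0^2f_0+2f_0^2 .
\end{equation}
Since $h_0=-\p_0\p_1E_0$ and $f_0=\p_1^2E_0$, Lemma \ref{homog} and \eqref{comm} give
\begin{equation} \label{weights}
Xh_0^{(k)}=-kh_0^{(k)},\qquad Xf_0^{(k)}=-kf_0^{(k)},\qquad Kh_0^{(k)}=\tfrac12h_0^{(k)},\qquad Kf_0^{(k)}=f_0^{(k)} .
\end{equation}
Thus $K$ measures polynomial weight and $-X$ measures differential weight.

\section{Unwinding Analysis} \label{unwinding}

Let $z=\lambda-h_0$ and $y=\sqrt{z^2-4f_0}=\lambda+\cdots$, expanded in decreasing powers of $\lambda$. Set
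$$
\rho=-yy'=2f_0'+zh_0',\qquad\bar\rho=2f_0'-zh_0',\qquad\text{so that}\quad\rho\bar\rho\equiv4D\pmod{y^2}.
$$
At $\e=0$, \eqref{cresolv} gives $G_0=1/y$ and $S_0=z/y$. By \eqref{hfGS} and \eqref{chirota},
\begin{equation} \label{flows}
\nabla h_0=\tfrac12S_0'=\frac{2f_0h_0'+zf_0'}{y^3},\qquad
\nabla f_0=f_0G_0'=\frac{f_0(2f_0'+zh_0')}{y^3}.
\end{equation}

Let $\cM_m$ be the $\cA$-module of series $p/y^{2m+1}$ with $p\in\cA[\lambda]$ of degree less than $2m$. Thus $\cM_0=0$, and we put $\cM=\bigcup_m\cM_m$. Division by $y^2$ shows that $\cM_m$ has the {\it standard basis}
$$
z/y^3,\ 1/y^3,\ \dots,\ z/y^{2m+1},\ 1/y^{2m+1},
$$
whose leading terms are $\lambda^{-2},\lambda^{-3},\dots,\lambda^{-2m-1}$. For $m\ge1$ define the {\it symbol} $\sigma_m(p/y^{2m+1})=p\bmod y^2$. It identifies $\cM_m/\cM_{m-1}$ with $\cA[\lambda]/(y^2)$. Since $(p/y^{2m+1})'=((2m+1)\rho p+y^2p')/y^{2m+3}$, we have
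\begin{equation} \label{unwind}
\omega'\in\cM_{m+1}\quad\text{and}\quad\sigma_{m+1}(\omega')=(2m+1)\rho\,\sigma_m(\omega)\qquad\text{for }\omega\in\cM_m .
\end{equation}

\subsection{The Jets as Coordinates}

\begin{lem} \label{basis}
For $m\ge1$, $\p_x$ induces an $\cA$-linear isomorphism $\cM_m/\cM_{m-1}\to\cM_{m+1}/\cM_m$. The series $\nabla h_0^{(k)},\nabla f_0^{(k)}$ with $0\le k<m$ form a basis of $\cM_m$. In particular $\nabla\cA\subset\cM$, and every $\p_j$ preserves $\cA$.
\end{lem}

\begin{proof}
The first claim is \eqref{unwind}, because $\rho$ is a unit modulo $y^2$. In the standard basis of $\cM_1$, the two series \eqref{flows} have determinant $2f_0D$, a unit of $\cA$. So they form a basis of $\cM_1$, and their $k$th derivatives form a basis of $\cM_{k+1}/\cM_k$. The last claim follows from the chain rule and $\cM\subset\cA[[\lambda^{-1}]]$.
\end{proof}

\begin{cor} \label{field}
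Assign an element of $\cA$ to each of the $2m$ jets of order less than $m$. Then some derivation $Y=\sum_{j=1}^{2m}c_j\p_j$, with $c_j\in\cA$, takes the assigned values on these jets.
\end{cor}

\begin{proof}
Extracting the coefficients of $\lambda^{-2},\dots,\lambda^{-2m-1}$ is an isomorphism $\cM_m\to\cA^{2m}$, since its matrix in the standard basis is unitriangular. Its matrix in the basis of Lemma \ref{basis} is minus the Jacobian matrix of these jets with respect to $t_1,\dots,t_{2m}$. That matrix is therefore invertible over $\cA$.
\end{proof}

\subsection{Elimination of the Potential}

By \eqref{cstring}, $\ip{G_0'}=0$ and $\ip{S_0'}=2$. In view of \eqref{flows} these are two linear equations, with solution
\begin{equation} \label{phipsi}
\ip{z/y^3}=\frac{f_0'}D,\qquad\ip{1/y^3}=-\frac{h_0'}{2D}.
\end{equation}
All other residues reduce to these. To keep track of denominators, let $\cB_w$ be the $\cP[\lambda]$-module spanned by $D^{-i}y^{-2m}$ with $i,m\ge0$ and $i+2m\le w$. Then
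\begin{equation} \label{rules}
\cB_v\cB_w\subset\cB_{v+w},\qquad\p_x(y^{-1}\cB_w)\subset y^{-1}\cB_{w+2}.
\end{equation}

\begin{lem} \label{residue}
If $\omega\in y^{-1}\cB_w$ and $\omega=O(\lambda^{-2})$, then $\ip{\omega}\in D^{1-w}\cP$.
\end{lem}

\begin{proof}
Let $\cN_m$ be the $\cP$-span of the standard basis of $\cM_m$. We first show that $\ip{\cN_m}\subset D^{1-2m}\cP$. For $m=1$ this is \eqref{phipsi}. Assume it for $m$, and let $e\in\{1,z\}$. Choose $\nu\in\cN_m$ with symbol $e\bar\rho$. By \eqref{unwind},
$$
4(2m+1)D\,e/y^{2m+3}-\nu'\in\cN_m .
$$
As $\ip{\nu'}=\ip{\nu}'\in D^{-2m}\cP$, we get $\ip{e/y^{2m+3}}\in D^{-1-2m}\cP$, which completes the induction.

Now divide repeatedly by $y^2$ to write $\omega$ as a finite sum of terms $(u_m+v_mz)/y^{2m+1}$, with $m\in\mathbb Z$, $2m\le w$ and $u_m,v_m\in D^{2m-w}\cP$. The series $1/y^{2m+1}$ and $z/y^{2m+1}$ all have different leading powers of $\lambda$, so $\omega=O(\lambda^{-2})$ forces the terms with $m\le0$ to vanish. Each remaining term has residue in $D^{2m-w}D^{1-2m}\cP$.
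\end{proof}

\section{Fine Structure of the Recurrence Coefficients} \label{finestruc}

\begin{prop} \label{fine}
For every $k\ge1$, both $h_k$ and $f_k$ belong to $D^{3-8k}\cP$.
\end{prop}

\begin{proof}
Squaring the first equation of \eqref{cresolv} and using the second gives
\begin{equation} \label{square}
Q\cdot(yG)^2=1+\Theta,\qquad Q=\frac{(\lambda-h)^2-4f}{y^2},\qquad
\Theta=\tfrac14(S^++S^-)^2-S^2+4f(G^+G^--G^2).
\end{equation}
Let $Q_k$ and $\Theta_k$ be the coefficients of $\e^{2k}$. Note that $Q_0=yG_0=1$ and $yS_0=z$.

We prove the proposition by induction on $k$, together with the claim that $yG_k,yS_k\in\cB_{8k-1}$. Suppose both hold for all indices $0<i<k$; for $k=1$ there is nothing to assume. Then $Q_i\in\cB_{8i-1}$ for these $i$. We examine the coefficient of $\e^{2k}$ in \eqref{square} modulo $\cB_{8k-2}$, using \eqref{rules}.
\begin{itemize}
\item On the left, a product with at least two factors of positive index lies in $\cB_{8k-2}$. What remains is $2yG_k+Q_k$, and $Q_k\equiv-(2zh_k+4f_k)/y^2$.
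\item On the right, expand the shifts by Taylor's formula. Each term of $\Theta_k$ contains two coefficients of $S$, or two coefficients of $G$ and one of $f$. It carries $2m\ge2$ derivatives in all, and its indices sum to $k-m$. It therefore lies in $y^{-2}\cB_{8(k-m)+4m}\subset\cB_{8k-2}$.
\end{itemize}
In the same way, the first equation of \eqref{cresolv} gives $yS_k\equiv zyG_k-h_k$: the omitted terms are multiples of $yh_iG_{k-i}$ with $0<i<k$, and of $yS_{k-m}^{(2m)}$ with $m\ge1$, all in $\cB_{8k-4}$. Hence
\begin{equation} \label{GkSk}
G_k=\frac{zh_k+2f_k}{y^3}+\omega_1,\qquad
\frac12S_k=\frac{2f_0h_k+zf_k}{y^3}+\omega_2,\qquad\omega_1,\omega_2\in y^{-1}\cB_{8k-2}.
\end{equation}
By \eqref{hfGS}, $G_k$ and $S_k$ are $O(\lambda^{-2})$, and therefore so are $\omega_1$ and $\omega_2$. Lemma \ref{residue} places their residues in $D^{3-8k}\cP$. By \eqref{phipsi}, the string equations $\ip{G_k}=\ip{S_k}=0$ have the solution
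$$
\begin{pmatrix}h_k\\ f_k\end{pmatrix}
=-\begin{pmatrix}f_0'&h_0'\\ f_0h_0'&f_0'\end{pmatrix}
\begin{pmatrix}\ip{\omega_1}\\ \ip{\omega_2}\end{pmatrix}.
$$
So $h_k,f_k\in D^{3-8k}\cP$, and \eqref{GkSk} now shows that $yG_k,yS_k\in\cB_{8k-1}$.
\end{proof}

Write $\log f=\sum_k\e^{2k}\fC_k$, so that $\fC_0=\log f_0$. For $k\ge1$, $\fC_k$ is a $\Q$-linear combination of products $f_{k_1}\cdots f_{k_r}/f_0^r$ with positive indices summing to $k$. Consequently
\begin{equation} \label{cumul}
\fC_k\in f_0^{-k}D^{3-8k}\cP\qquad(k\ge1).
\end{equation}
Differences are converted to derivatives by $\p_x=\beta\Delta$, where
$$
\beta=\frac{\e\p_x/2}{\sinh(\e\p_x/2)},\qquad\beta^2=\sum_{\ell\ge0}\frac{(1-2\ell)B_{2\ell}}{(2\ell)!}(\e\p_x)^{2\ell}.
$$
Thus \eqref{chirota} reads $E''=\beta^2\log f-\beta^2\log x$. For $g\ge1$, the coefficient of $\e^{2g}$ in $\beta^2\log x$ is $\frac{2g-1}{2g}B_{2g}x^{-2g}$, which equals $(F_g-E_g)''$. Therefore
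\begin{equation} \label{Fxx}
F_g''=[\e^{2g}]\,\beta^2\log f=\sum_{\ell=0}^g\frac{(1-2\ell)B_{2\ell}}{(2\ell)!}\,\p_x^{2\ell}\fC_{g-\ell}\qquad(g\ge1).
\end{equation}

For $m\ge2$, let $\cA_m\subset\cA$ be the $\Q$-algebra generated by $f_0^{-1}$, $D^{-1}$ and the jets of order less than $m$.

\begin{cor} \label{hessian}
For each $g\ge1$ there is an $m$ such that $\p_i\p_jF_g\in\cA_m$ for all $i,j\ge0$.
\end{cor}

\begin{proof}
Let $(i,j)\ne(0,0)$. By Proposition \ref{local} and $\p_0\p_jE=\beta\Delta\p_jE$, the series $\p_i\p_jF_g=\p_i\p_jE_g$ is a polynomial over $\Q$ in the $h_k^{(r)},f_k^{(r)}$ with $2k+r\le2g$. This list is finite and does not depend on $i,j$, and by Proposition \ref{fine} its members lie in $\cA$. The one remaining entry $F_g''$ lies in $\cA$ by \eqref{cumul} and \eqref{Fxx}.
\end{proof}

\section{Closed Forms for the Generating Functions} \label{closed}

\subsection{Derivation of $E_0$} \label{secE0}

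Setting $\e=0$ in \eqref{chirota} gives $\p_x^2E_0=\log(f_0/x)$. Fix $j$, and put $c=1-2/j$ and $W=X+\frac2jK$. By Lemma \ref{homog} and \eqref{comm},
$$
WE_0=2E_0-\tfrac c2x^2,\qquad W\p_0E_0=\p_0E_0-cx,\qquad W\p_2E_0=(2-c)\p_2E_0 .
$$
Now set $t_i=0$ for $i\ne j$. There $W$ reduces to $x\p_0+\frac c2\p_2$. With $q=f_0+\frac12h_0^2$ and $s=\frac12f_0^2+h_0^2f_0$, the three equations and \eqref{hess0} give
$$
2E_0=\tfrac c2x^2+x\,\p_0E_0+\tfrac c2\,\p_2E_0,\qquad
\p_0E_0=x\log\frac{f_0}x+cx-cq,\qquad
\p_2E_0=\frac{2(cs-xq)}{2-c}.
$$
Hence
$$
E_0=\frac{x^2}2\log\frac{f_0}x+\frac{3c}4x^2-\frac{c(3-c)}{2(2-c)}\,xq+\frac{c^2}{2(2-c)}\,s,
$$
which is \eqref{Ezero}. If $j$ is even, $h_0=0$ solves the first equation of \eqref{string0} for any $f_0$, so $h_0=0$ by uniqueness. This proves part (d).

\subsection{Universal Expressions in Higher Genus} \label{secUniv}

Fix $g\ge1$ and take $m$ from Corollary \ref{hessian}. By \eqref{weights} and Corollary \ref{field}, there is a derivation $Y=\sum_{j=1}^{2m}c_j\p_j$, with $c_j\in\cA$, that agrees with $X$ on the jets of order less than $m$. It then agrees with $X$ on all of $\cA_m$.

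\begin{prop} \label{euler}
For $g>1$,
\begin{equation} \label{formula}
F_g=-\frac1{2g(2g-1)(2g-2)}\sum_{i,j,k=1}^{2m}c_ic_jc_k\,\p_i\p_j\p_kF_g\ \in\ \cA .
\end{equation}
For $g=1$, we have $\nabla E_1\in\cM$.
\end{prop}

\begin{proof}
Put $C_{ijk}=\p_i\p_j\p_kF_g$. These series lie in $\cA$, by Corollary \ref{hessian} and Lemma \ref{basis}. For all $i,j\ge0$,
$$
\sum_kT_kC_{ijk}=X(\p_i\p_jF_g)=Y(\p_i\p_jF_g)=\sum_kc_kC_{ijk}.
$$
As $C_{ijk}$ is symmetric, contraction with $T$ and contraction with $c$ agree in each of its three indices. Replacing $T$ by $c$ one index at a time gives
$$
\sum_{i,j,k}T_iT_jT_kC_{ijk}=\sum_{i,j,k}c_ic_jc_kC_{ijk}.
$$
By \eqref{comm}, the left side is $X(X-1)(X-2)F_g$. For $g>1$, Lemma \ref{homog} and \eqref{Fdef} give $XF_g=(2-2g)F_g$, and \eqref{formula} follows.

For $g=1$ and $k\ge1$ we have $X\p_kE_1=-\p_kE_1$. Contracting two indices gives $2\p_kE_1=\sum_{i,j}c_ic_jC_{ijk}$. So $2\nabla E_1=\sum_{i,j}c_ic_j\nabla(\p_i\p_jF_1)$, which lies in $\cM$ by Lemma \ref{basis}.
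\end{proof}

The weights come at no further cost. For $g>1$, write $F_g$ as a linear combination of monomials in the jets, $f_0^{-1}$ and $D^{-1}$. By \eqref{weights}, each monomial is a joint eigenvector of $K$ and $-X$, whose eigenvalues are its two weights. Also $F_g$ is a joint eigenvector, with eigenvalues $0$ and $2g-2$. Distinct joint eigenspaces are linearly independent, so the terms with other weights sum to zero and may be dropped.

\subsection{Derivation of $E_1$} \label{secE1}

We must show that $U=E_1-\frac1{24}\log(x^2D/f_0^2)$ vanishes. By Proposition \ref{euler} and Lemma \ref{basis}, $\nabla U\in\cM$. Since $\Delta=\p_x+\frac1{24}\e^2\p_x^3+\cdots$, we have $G_1=(\nabla E_1)'+\frac1{24}G_0''$. Combining this with $\nabla\log f_0=G_0'$ gives
\begin{equation} \label{U}
(\nabla U)'=G_1-\tfrac1{24}(\nabla D/D)'+\tfrac1{24}G_0'' .
\end{equation}
The last term lies in $\cM_2$. We claim that the other two lie in $\cM_3$ and that their symbols cancel. Below, $\equiv$ denotes congruence of polynomials modulo $y^2$, so that $z^2\equiv4f_0$. From \eqref{flows} and \eqref{unwind},
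$$
y^3G_0'=\rho,\qquad y^3S_0'\equiv z\rho,\qquad y^5G_0''\equiv3\rho^2,\qquad y^5S_0''\equiv3z\rho^2 .
$$
At order $\e^2$, equation \eqref{square} reads
$$
G_1=\frac{zh_1+2f_1}{y^3}+\frac1{2y}\Big(\tfrac14S_0S_0''+f_0\big(G_0G_0''-(G_0')^2\big)\Big).
$$
Hence $G_1\in\cM_3$, and $y^7G_1\equiv\frac12(\frac34z^2+2f_0)\rho^2\equiv\frac52f_0\rho^2$. On the other hand, $\nabla D=2f_0'\nabla f_0'-2f_0h_0'\nabla h_0'-(h_0')^2\nabla f_0$ lies in $\cM_2$, and by \eqref{flows}
$$
y^5\nabla D\equiv3f_0\rho^2(2f_0'-zh_0')\equiv12f_0D\rho .
$$
By \eqref{unwind}, $(\nabla D/D)'\in\cM_3$ has symbol $60f_0\rho^2$. As $60/24=5/2$, the claim follows.

So $(\nabla U)'\in\cM_2$. The injectivity in Lemma \ref{basis} gives $\nabla U\in\cM_1$, and hence
\begin{equation} \label{dU}
\nabla U=u\,\nabla h_0+v\,\nabla f_0\qquad\text{for some }u,v\in\cA .
\end{equation}
Fix $J\ge2$ and set $t_j=0$ for $j>J$. By Corollary \ref{field} with $m=1$, the Jacobian matrix of $(h_0,f_0)$ with respect to $(t_1,t_2)$ is invertible. So $h_0,\,f_0-x,\,t_3,\dots,t_J$ are formal coordinates over $\Q[x,x^{-1}]$. In these coordinates, \eqref{dU} says that $U$ does not depend on $t_3,\dots,t_J$, and we may compute it with all of them zero.

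A connected graph with valences at most two is a path or a cycle and gives only planar maps, so now $E_1=0$. Also \eqref{string0} gives $h_0=-t_1/(1+2t_2)$ and $f_0=x/(1+2t_2)$, so $x^2D=f_0^2$. Thus $U=0$. As $J$ was arbitrary, \eqref{Eone} is proved.

\subsection{The Denominators} \label{secDen}

Let $g>1$. Since $\Delta^2=\beta^{-2}\p_x^2$ and $\beta^{-2}=\sum_\ell\frac2{(2\ell+2)!}(\e\p_x)^{2\ell}$, equation \eqref{chirota} gives $\widehat E_g''=\fC_g$. So \eqref{cumul} is the first formula of part (b).

For the second, note that a derivative raises the exponents of $f_0$ and $D$ in a denominator by at most one each. The term $\ell$ of \eqref{Fxx} therefore has denominator $f_0^{\,g+\ell}D^{8g-6\ell-3}$ if $\ell<g$, and $f_0^{\,2g}$ if $\ell=g$. All of these divide $f_0^{\,2g}D^{8g-3}$.

It remains to prove part (a) for $\widehat E_g$. In its definition, replace $E_k$ by $F_k$ for $k\ge1$, and $E_0''$ by $\log f_0$. By Section \ref{secUniv} and the formula $F_1=\frac1{24}\log(D/f_0^2)$, the result is universal and has the required weights. It differs from $\widehat E_g$ by a constant multiple of $x^{2-2g}$. By \eqref{Fxx}, its second derivative is $[\e^{2g}]\,\beta^{-2}\beta^2\log f=\fC_g=\widehat E_g''$, so the constant is zero. Parts (a) and (b) are now proved.

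\subsection{Rational Expressions without Derivatives} \label{secRat}

Set $t_j=0$ for $j>J$. By the definition of the residue, $\phi=\ip{z/y^3}$ and $\psi=\ip{1/y^3}$ then lie in $\Q[t_1,\dots,t_J,h_0,f_0]$. By \eqref{string0}, so does $x$. Put $\Pi=\phi^2-4f_0\psi^2$. From \eqref{phipsi},
$$
D=1/\Pi,\qquad f_0'=\phi/\Pi,\qquad h_0'=-2\psi/\Pi .
$$
The ring $\Q[t_1,\dots,t_J,h_0,f_0,\Pi^{-1}]$ is therefore closed under $\p_x$ and contains every jet. By Proposition \ref{euler} and \eqref{Fdef}, for $g>1$ the series $E_g$ is a polynomial in $t_1,\dots,t_J,h_0,f_0$ divided by powers of $f_0$, $\Pi$ and $x$. This proves part (c) and completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Necessity of the Two Amendments} \label{app}

Here we justify Remark \ref{amend}.

\begin{prop}
Let $g>1$. Neither $E_g$ nor $E_g''$ is a rational function of the jets with constant coefficients. Moreover, $f_0^{\,2g-1}D^rF_g''\notin\cP$ for every $r$.
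\end{prop}

\begin{proof}
Recall that $B_{2g}\ne0$ and $F_g\in\cA$. If the first claim failed, a nonconstant power of $x$ would be a rational function of the jets of order less than some $m$. By Corollary \ref{field}, there is a derivation $Y=\sum_{j=1}^{2m}c_j\p_j$ that agrees with $\p_x$ on these jets. Then $\p_x-Y$ annihilates every rational function of them. But it sends $x$ to $1$, a contradiction.

For the second claim set $t=0$, so that $h_0=0$, $f_0=x$, $D=1$ and $E_g=0$. Every element of $\cP$ becomes a polynomial in $x$, whereas $f_0^{\,2g-1}D^rF_g''$ becomes a nonzero multiple of $1/x$.
\end{proof}

\end{document}
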